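\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title[An elementary proof of a penalisation theorem]
{An elementary proof of a penalisation theorem for recurrent diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Najnudel and Nikeghbali \cite{NN}. The theorem
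concerns the law $\PP$ of a reflected diffusion whose speed density behaves like a power at
infinity. It states that $\PP$, weighted by a nonincreasing functional $\Gamma_t$ of a large
class and then normalised, converges to a probability measure proportional to
$\Gamma_\infty\cdot\cQ$, where $\cQ$ is a $\sigma$-finite measure depending only on $\PP$.
We cut the path at its successive upcrossings of an interval. This turns $\cQ[\Gamma_\infty]$
into a series, and the same series dominates the rescaled time integral of $\PP[\Gamma_t]$.
No Laplace transform, differential equation, transition density or excursion theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Roynette, Vallois and Yor initiated the systematic study of the following problem, surveyed in
\cite{RVY}. Given a probability measure $\PP$ on a space of paths and nonnegative weights
$(\Gamma_t)_{t\geq0}$, form the probability measures
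$$\QQ_t:=\frac{\Gamma_t}{\PP[\Gamma_t]}\cdot\PP.$$
(We write $\mu[Y]$ for the integral of $Y$ against a measure $\mu$.) Is there a probability
measure $\QQ_\infty$ such that
$$\QQ_t[\Lambda_s]\underset{t\to\infty}{\longrightarrow}\QQ_\infty[\Lambda_s]$$
whenever the event $\Lambda_s$ is determined by the path up to a fixed time $s$? For Brownian
motion they answered positively in many cases, among them:
\begin{itemize}
\item integrable functions of the local time at zero;
\item integrable functions of the running maximum;
\item Feynman--Kac weights with a sufficiently integrable potential.
\end{itemize}
Najnudel, Roynette and Yor \cite{NRY} found that many of the limits have densities with respect
to a single $\sigma$-finite measure. Najnudel and Nikeghbali then attached a measure of this
kind to the submartingales of the following class, which goes back to Yor \cite{Y} (see also
\cite{N}).

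\begin{definition}
A nonnegative submartingale $X$ is of class $(\Sigma)$ if $X=N+L$, where $N$ is a c\`adl\`ag
martingale and $L$ is an adapted, continuous, nondecreasing process which starts from zero and
grows only on $\{t: X_t=0\}$.
\end{definition}

\noindent
Their construction uses the \emph{natural augmentation} of a filtered probability space
\cite{B,NN2} in place of the usual one. This is the smallest extension in which the filtration
is right-continuous and $\cF_0$ contains every subset of a null set belonging to some $\cF_s$
with $s<\infty$. We need only the following case of their result. Throughout,
$\sup\emptyset=0$ and $\inf\emptyset=\infty$.

\begin{theorem}[\cite{NN1}]\label{measure}
Let $(\Omega,\cF,(\cF_s)_{s\geq0},\PP)$ be the natural augmentation of
$\mathcal{C}(\RR_+,\RR_+)$, equipped with its canonical filtration and with a probability
measure under which the canonical process $X$ is of class $(\Sigma)$. Put
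$g:=\sup\{u\geq0: X_u=0\}$. There is exactly one $\sigma$-finite measure $\cQ$ on
$(\Omega,\cF)$ such that $\cQ[g=\infty]=0$ and
\begin{equation}\label{master}
\cQ[A\cap\{g\leq u\}]=\PP[X_u\one_A]\qquad(u\geq0,\ A\in\cF_u).
\end{equation}
\end{theorem}

\noindent
The main theorem of \cite{NN}, stated below as Theorem \ref{main}, says that
$\QQ_\infty=\Gamma_\infty\cdot\cQ/\cQ[\Gamma_\infty]$ for a family of recurrent diffusions and a
large class of nonincreasing weights. It extends a Brownian result of \cite{NRY}. The original
proof analyses a family of Sturm--Liouville equations, bounds the transition density, and
estimates the probability of a late visit near the origin. It then splits a Laplace transform
into three parts, according to the time of the last such visit, and applies Karamata's
Tauberian theorem.

The closest later work is that of Profeta \cite{P}, which follows Salminen and Vallois
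\cite{SV} in placing the hypothesis on the L\'evy measure of the inverse local time. He allows
this measure to have a regularly varying tail, and considers weights evaluated at the last
visit to a point. His proof uses the last-exit decomposition into a bridge and a final
excursion (as do Yano, Yano and Yor \cite{YYY} for stable processes), Krein's spectral theory,
and the Tauberian theorem. To reach Theorem \ref{main} by that route, one must also pass from
the speed measure to the L\'evy measure, allow weights that vary below the chosen point, and
identify the limiting measure with $\cQ$.

The proof given here rests on one observation. Suppose that $\Gamma$ varies only while $X\leq a$,
and let $S_1<S_2<\cdots$ be the ends of the upcrossings of $[a,a+1]$. Up to an initial term,
$$\cQ[\Gamma_\infty]=\sum_{k}\PP[\Gamma_{S_k}].$$
Up to an initial term and a bounded error,
$$\int_0^t\PP[\Gamma_u]\,du=\sum_k\PP\big[\Gamma_{S_k}\,v\big((t-S_k)_+\big)\big],$$
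where $v(t)$ is the mean, truncated at $t$, of the time needed to descend from $a+1$ to $a$.
Since $v$ is nondecreasing, the second series divided by $v(t)$ is dominated by the first, term
by term. Late visits to $[0,a]$ therefore need no separate estimate. It remains to see that $v$
grows like a power, which follows from Brownian scaling, and to remove the integral, which is
possible because $\Gamma$ is monotone.

The individual tools are not new. Cycles between two levels are a classical device for
recurrent diffusions \cite{Kh}. Integration in time appears in \cite{P}, where the
corresponding step is a lemma on convolutions. Asymptotics like those of Lemma \ref{hitting}
are usually obtained from spectral theory \cite{Ka,P}; we compare speed measures along a single
Brownian path, in the manner of Stone \cite{St}. The relation of $\cQ$ to $(X-a)_+$ at fixed
times, and the transience of $X$ under $\cQ$, are due to Najnudel and Nikeghbali \cite{NN3}. The
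last step is the monotone density theorem \cite[Theorem 1.7.2]{BGT}. We prove all that we use
of these results. Besides the definition of $\cQ$, we quote only textbook facts on diffusions.

Section \ref{setting} fixes the assumptions and states the theorem. Section \ref{estimate}
contains the one estimate of hitting times that is required, and Section \ref{proof} carries
out the argument just described.

\section{The general setting}\label{setting}

The assumptions are those of \cite{NN}. On $\Omega=\mathcal{C}(\RR_+,\RR_+)$ we consider a
probability measure under which the canonical process $X$ has these properties:
\begin{itemize}
\item it is a recurrent diffusion in natural scale, started at some $x_0\geq0$ and
instantaneously reflected at zero;
\item its speed measure is $m(x)\,dx$, with $m$ continuous and strictly positive on
$(0,\infty)$;
\item $m(x)\sim cx^\beta$ as $x\to\infty$, where $c>0$ and $\beta>-1$;
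\item for some $C>0$ and all $x>0$, we have $m(x)\leq Cx^\beta$ when $\beta\leq0$, and
$m(x)\leq C(1+x^\beta)$ when $\beta>0$.
\end{itemize}
We normalise the speed measure so that $m=1$ for reflected Brownian motion. Another convention
would only change $c$ and $C$. We set
$$\alpha:=\frac{1}{\beta+2}\in(0,1).$$
Let $(\Omega,\cF,(\cF_s)_{s\geq0},\PP)$ be the natural augmentation of the canonical space. In
this setting $X=N+L$ is of class $(\Sigma)$, with $L$ its local time at zero
(see \cite[Chapter 3]{NRY} and \cite[Section 2]{NN}), and $\cQ$ denotes the measure of
Theorem \ref{measure}. For $a>0$, put
$$g^{[a]}:=\sup\{u\geq0: X_u\leq a\}.$$

\begin{definition}[\cite{NN3,NN}]\label{classC}
The class (C) consists of the adapted, c\`adl\`ag, nonincreasing, nonnegative and uniformly
bounded processes $(\Gamma_t)_{t\geq0}$ with two further properties:
\begin{itemize}
\item for some $a>0$, $\Gamma_t=\Gamma_{g^{[a]}}$ whenever $t\geq g^{[a]}$;
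\item the limit $\Gamma_\infty:=\lim_{t\to\infty}\Gamma_t$ satisfies
$\cQ[\Gamma_\infty]<\infty$.
\end{itemize}
\end{definition}

\begin{theorem}[{Najnudel and Nikeghbali \cite[Theorem 2.2]{NN}}]\label{main}
Let $(\Gamma_t)_{t\geq0}$ be in the class (C), with $\cQ[\Gamma_\infty]>0$. Then
$0<\PP[\Gamma_t]<\infty$ for every $t\geq0$, and the probability measures
$$\QQ_t:=\frac{\Gamma_t}{\PP[\Gamma_t]}\cdot\PP,\qquad
\QQ_\infty:=\frac{\Gamma_\infty}{\cQ[\Gamma_\infty]}\cdot\cQ$$
satisfy, for every $s\geq0$ and every $\Lambda_s\in\cF_s$,
$$\QQ_t[\Lambda_s]\underset{t\to\infty}{\longrightarrow}\QQ_\infty[\Lambda_s].$$
\end{theorem}

\begin{remark}
In the proof below, the continuity of $m$ and the bounds involving $C$ serve only to make $m$
integrable on bounded intervals.
\end{remark}

\section{An estimate of hitting times}\label{estimate}

Let $\PP_x$ be the law of the diffusion started at $x$, and let $T_b$ be the hitting time of
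$b$. Under $\WW_y$, let $B$ be a standard Brownian motion started at $y>0$, and let $\sigma$ be
its first zero. For a Borel function $f\geq0$ on $(0,\infty)$, put
$$I(f):=\int_0^\sigma f(B_u)\,du.$$
We use three standard facts (see \cite[Chapter V, \S7]{RW} and \cite[Chapter II]{BS}). First, a
diffusion in natural scale is a time-changed Brownian motion. In particular, for $x>a>0$,
\begin{equation}\label{timechange}
T_a\ \text{under}\ \PP_x\quad\text{has the law of}\quad I\big(m(a+\cdot)\big)\ \text{under}\
\WW_{x-a}.
\end{equation}
The other two are the formulas given by the Green functions:
\begin{gather}
\WW_y[I(f)]=2\int_0^\infty(y\wedge z)f(z)\,dz\leq2y\int_0^\infty f(z)\,dz,\label{green}\\
\PP_x[T_b]=2\int_0^b\big(b-(x\vee z)\big)m(z)\,dz\leq2b\int_0^b m(z)\,dz
\qquad(0\leq x\leq b).\label{up}
\end{gather}

Fix $a>0$. For $t\geq0$, define
$$V(t,x):=\PP_x[t\wedge T_a]\quad\text{if }x>a,\qquad V(t,x):=0\quad\text{if }x\leq a.$$
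This function is nondecreasing in $t$.

\begin{lemma}\label{hitting}
There are constants $K,K'\in(0,\infty)$, with $K$ depending only on $c$ and $\beta$, such that
for all $x\geq0$,
$$t^{\alpha-1}V(t,x)\underset{t\to\infty}{\longrightarrow}K(x-a)_+
\qquad\text{and}\qquad
\sup_{t\geq1}\,t^{\alpha-1}V(t,x)\leq K'(x-a)_+.$$
\end{lemma}

\begin{proof}
We begin with the exact power $p(z):=cz^\beta$. For $y>0$, let
$\psi(y):=\WW_y[1\wedge I(p)]/y$, which is strictly positive. By Brownian scaling, $I(p)$ under
$\WW_y$ has the law of $tI(p)$ under $\WW_{yt^{-\alpha}}$. Hence
\begin{equation}\label{scaling}
\WW_y[t\wedge I(p)]=y\,t^{1-\alpha}\,\psi(yt^{-\alpha}).
\end{equation}
For $y<z$, the motion started at $y$ reaches $z$ before $0$ with probability $y/z$. Keeping only
the part of $I(p)$ accumulated afterwards, we get $y\psi(y)\geq(y/z)\,z\psi(z)$, so $\psi$ is
nonincreasing. For $y<1$, we have $I(p)=I(p\one_{(0,1)})$ unless $B$ reaches $1$ before $0$,
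which has probability $y$. By \eqref{green}, $\psi(y)\leq1+2\int_0^1p(z)\,dz<\infty$. Therefore
$$K:=\lim_{y\downarrow0}\psi(y)=\sup_{y>0}\psi(y)\in(0,\infty).$$

We now compare $p$ with $w:=m(a+\cdot)$. Let $\varepsilon\in(0,1)$ and
$f:=(|w-p|-\varepsilon p)_+$. This function has bounded support because $w\sim p$ at infinity,
and so it is integrable. The inequalities $(1-\varepsilon)p\leq w+f$ and
$w\leq(1+\varepsilon)p+f$ give
$$(1-\varepsilon)\big(t\wedge I(p)\big)\leq\big(t\wedge I(w)\big)+I(f),\qquad
t\wedge I(w)\leq(1+\varepsilon)\big(t\wedge I(p)\big)+I(f).$$
Let $x>a$ and take expectations under $\WW_y$, with $y=x-a$. By \eqref{timechange},
\eqref{green} and \eqref{scaling},
$$\left|\frac{t^{\alpha-1}V(t,x)}{y}-\psi(yt^{-\alpha})\right|
\leq\varepsilon K+2t^{\alpha-1}\int_0^\infty f(z)\,dz.$$
Since $f$ depends on neither $t$ nor $x$, taking $\varepsilon=1/2$ gives the uniform bound.
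Letting $t\to\infty$ and then $\varepsilon\to0$ gives the limit. For $x\leq a$ there is nothing
to prove.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We shall expand both $\cQ[\Gamma_\infty]$ and the time integral of $\PP[\Gamma_t]$ along the
same sequence of stopping times. For this we first carry \eqref{master} over to stopping times
and to positive levels.

\begin{lemma}\label{level}
Let $b>0$, let $S$ be a stopping time, and let $R:=\inf\{u\geq S: X_u\leq b\}$. For every
nonnegative $\cF_S$-measurable variable $F$,
\begin{equation}\label{stopped}
\cQ\big[F\,\one_{S<\infty,\,R=\infty}\big]=\PP\big[F\,(X_S-b)_+\one_{S<\infty}\big].
\end{equation}
Moreover, $X_t\to\infty$ as $t\to\infty$, $\cQ$-almost everywhere.
\end{lemma}

\begin{proof}
By linearity and monotone convergence, we may take $F=\one_A$ with $A\in\cF_S$ and
$A\subset\{S\leq n\}$ for some $n$. For $u\geq n$, put $E_u:=A\cap\{R>u\}\in\cF_u$. On $E_u$ the
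path has no zero in $[n,u]$, so $g\leq u$ is equivalent to $g\leq n$. By \eqref{master},
$$\cQ[E_u\cap\{g\leq n\}]=\PP[X_u\one_{E_u}]=\PP[(X_{u\wedge R}-b)_+\one_A]+b\,\PP[E_u].$$
As $L$ is constant between $S$ and $R$, we have on $A$
$$(X_{u\wedge R}-b)_+-(X_S-b)_+=N_{u\wedge R}-N_S.$$
Optional stopping therefore gives $\PP[(X_{u\wedge R}-b)_+\one_A]=\PP[(X_S-b)_+\one_A]$. Now let
$u\to\infty$. By recurrence, $\PP[E_u]\to0$. The sets $E_u\cap\{g\leq n\}$ decrease to
$A\cap\{R=\infty\}$, and their $\cQ$-measures are at most $\PP[X_n]<\infty$. This proves
\eqref{stopped}.

For the last assertion, let $t>n$ and let $A_t$ be the event that $X$ has no zero in $(n,t]$.
Apply \eqref{master} at time $t$, and \eqref{stopped} with $S=t$, to this event:
$$\cQ[g\leq n]=\PP[X_t\one_{A_t}],\qquad
\cQ[g\leq n,\ X>b\text{ on }[t,\infty)]=\PP[(X_t-b)_+\one_{A_t}].$$
The difference is at most $b\,\PP[A_t]$, which tends to zero as $t\to\infty$ by recurrence. So,
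$\cQ$-almost everywhere on $\{g\leq n\}$, the path eventually stays above $b$. Since $n$ and $b$
are arbitrary and $\cQ[g=\infty]=0$, the assertion follows.
\end{proof}

\noindent
From now on, $\Gamma$ is in the class (C) and $a$ is the level in Definition \ref{classC}. We fix
$s\geq0$ and $\Lambda_s\in\cF_s$, and define stopping times by
$$S_0:=s,\qquad R_k:=\inf\{u\geq S_k: X_u\leq a\},\qquad
S_{k+1}:=\inf\{u\geq R_k: X_u=a+1\}.$$
They are $\PP$-almost surely finite by recurrence, and they tend to infinity by continuity of
the paths. On $\{S_k<\infty\}$ we put
$$Z_k:=\Gamma_{S_k}\one_{\Lambda_s},\qquad Y_k:=(X_{S_k}-a)_+,$$
and elsewhere $Z_k=Y_k=0$. These variables are $\cF_{S_k}$-measurable, and $Y_k=1$
$\PP$-almost surely for $k\geq1$.

\begin{lemma}\label{series}
We have
\begin{equation}\label{sum}
\sum_{k\geq0}\PP[Z_kY_k]=\cQ[\Gamma_\infty\one_{\Lambda_s}]<\infty.
\end{equation}
Moreover, for all $k\geq0$ and $u\geq0$, $\Gamma_u=\Gamma_{S_k}$ holds $\PP$-almost surely on
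$\{S_k\leq u<R_k\}$.
\end{lemma}

\begin{proof}
On $G_k:=\{S_k<\infty,\ R_k=\infty\}$ we have $g^{[a]}\leq S_k$, so $\Gamma$ is constant on
$[S_k,\infty)$. The events $G_k$ are disjoint, and every path tending to infinity belongs to one
of them. Both parts of Lemma \ref{level} thus give
$$\cQ[\Gamma_\infty\one_{\Lambda_s}]=\sum_{k\geq0}\cQ[Z_k\one_{G_k}]=\sum_{k\geq0}\PP[Z_kY_k].$$
Next, let $A:=\{S_k\leq u<R_k,\ \Gamma_u\neq\Gamma_{S_k}\}\in\cF_u$. No path in $A$ stays above
$a$ on $[u,\infty)$: such a path would lie in $G_k$, where $\Gamma_u=\Gamma_{S_k}$. By
\eqref{stopped} with $S=u$ and $b=a$, we get $\PP[(X_u-a)_+\one_A]=0$. Since $X_u>a$ on $A$, it
follows that $\PP[A]=0$.
\end{proof}

\noindent
We can now find the asymptotic behaviour of the weighted measure.

\begin{proposition}\label{asymptotics}
With the constant $K$ of Lemma \ref{hitting},
$$t^\alpha\,\PP[\Gamma_t\one_{\Lambda_s}]\underset{t\to\infty}{\longrightarrow}
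(1-\alpha)K\,\cQ[\Gamma_\infty\one_{\Lambda_s}].$$
\end{proposition}

\begin{proof}
Let $h(u):=\PP[\Gamma_u\one_{\Lambda_s}]$ and $H(t):=\int_0^th(u)\,du$. We compute $H(t)$ by
splitting the time axis into $[0,s)$ and the intervals $[S_k,R_k)$ and $[R_k,S_{k+1})$,
$k\geq0$.

The interval $[0,s)$ contributes at most $s\,\PP[\Gamma_0]$. On $[R_k,S_{k+1})$ we have
$\Gamma_u\one_{\Lambda_s}\leq Z_k$. By the strong Markov property at $R_k$ and \eqref{up}, these
intervals contribute in total at most
$$\sum_{k\geq0}\PP[Z_k(S_{k+1}-R_k)]\leq
2(a+1)\int_0^{a+1}m(z)\,dz\;\sum_{k\geq0}\PP[Z_k].$$
This is finite by \eqref{sum}, because $Z_0$ is bounded and $Y_k=1$ for $k\geq1$.

The set $[S_k,R_k)\cap[0,t]$ has length $(t-S_k)_+\wedge(R_k-S_k)$, and on it
$\Gamma_u\one_{\Lambda_s}$ may be replaced by $Z_k$, by Lemma \ref{series} and Fubini's theorem.
The strong Markov property at $S_k$ then yields
\begin{equation}\label{key}
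H(t)=\sum_{k\geq0}\PP\big[Z_k\,V\big((t-S_k)_+,X_{S_k}\big)\big]+O(1).
\end{equation}
By Lemma \ref{hitting}, $t^{\alpha-1}V((t-S_k)_+,X_{S_k})$ tends $\PP$-almost surely to $KY_k$.
For $t\geq1$ it is at most $t^{\alpha-1}V(t,X_{S_k})\leq K'Y_k$. In view of \eqref{sum},
dominated convergence applies to the sum and the expectation together, and since $\alpha<1$,
$$t^{\alpha-1}H(t)\underset{t\to\infty}{\longrightarrow}
\ell:=K\,\cQ[\Gamma_\infty\one_{\Lambda_s}].$$

Finally, $h$ is nonincreasing, so for $\theta\in(0,1)$,
$$\frac{H((1+\theta)t)-H(t)}{\theta t}\leq h(t)\leq\frac{H(t)-H((1-\theta)t)}{\theta t}.$$
Multiplying by $t^\alpha$ and letting $t\to\infty$, we obtain
$$\ell\,\frac{(1+\theta)^{1-\alpha}-1}{\theta}\leq\liminf_{t\to\infty}t^\alpha h(t)
\leq\limsup_{t\to\infty}t^\alpha h(t)\leq\ell\,\frac{1-(1-\theta)^{1-\alpha}}{\theta}.$$
Both bounds tend to $(1-\alpha)\ell$ as $\theta\to0$.
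\end{proof}

\noindent
To finish, assume $\cQ[\Gamma_\infty]>0$. Proposition \ref{asymptotics} with $\Lambda_s=\Omega$
shows that $\PP[\Gamma_t]>0$ for large $t$, hence for all $t$ because $\Gamma$ is
nonincreasing. Also $\PP[\Gamma_t]<\infty$ because $\Gamma$ is bounded. For any $s\geq0$ and
$\Lambda_s\in\cF_s$, the proposition applied to the numerator and to the denominator gives
$$\QQ_t[\Lambda_s]=\frac{t^\alpha\,\PP[\Gamma_t\one_{\Lambda_s}]}{t^\alpha\,\PP[\Gamma_t]}
\underset{t\to\infty}{\longrightarrow}
\frac{\cQ[\Gamma_\infty\one_{\Lambda_s}]}{\cQ[\Gamma_\infty]}=\QQ_\infty[\Lambda_s].$$
Theorem \ref{main} is proved. \qed

\end{document}
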